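# One elementary construction for box and line intersection graphs of large girth and chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies proved that intersection graphs of axis-aligned boxes in $\mathbb R^3$, and of lines in $\mathbb R^3$, can have arbitrarily large girth and chromatic number. His proofs rest on the sparse Gallai theorem of Prömel and Voigt. We give a short, self-contained proof of both results that needs no arithmetic Ramsey theory. We build one graph, using only the pigeonhole principle and Markov's inequality, and write down both of its geometric representations.

## 1. Introduction

### Previous results

Burling [1] constructed triangle-free intersection graphs of axis-aligned boxes in $\mathbb R^3$ with arbitrarily large chromatic number. Norin (see [2]) did the same for lines. Davies [2] strengthened "triangle-free" to "of arbitrarily large girth" in both cases. His boxes are *grounded square boxes*, that is, sets
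$$[t,t+r]\times[t-r,t]\times I,$$
where $r>0$ and $I$ is a closed interval.

Davies runs one geometric induction for boxes and another for lines. Both use a theorem of Prömel and Voigt [9]: for every finite $T\subset\mathbb R$ with $|T|\ge3$, there is a finite $X\subset\mathbb R$ such that every $k$-colouring of $X$ has a monochromatic homothetic copy of $T$, while the homothetic copies of $T$ in $X$ form no short cycles. This is a substantial strengthening of van der Waerden's theorem. See [6] for a quantitative version for arithmetic progressions.

Tomon [10] recently reproved the theorem for lines, obtaining $n$ lines with girth at least $g$ and chromatic number $(\log n)^{1-o(1)}$. He gives two constructions: one based on results in additive combinatorics, and a more involved one that attains this bound. The general method of that paper is random vertex sampling, analysed with graph containers. For boxes he obtains a similar bound, but for triangle-free graphs rather than for graphs of large girth.

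### What is new

We give an elementary proof of the following statement. It contains both of Davies's theorems, including the refinement to grounded square boxes.

> **Theorem 1.** For all positive integers $g$ and $d$, there is a graph with girth at least $g$ and chromatic number at least $d$ that is both an intersection graph of grounded square boxes in $\mathbb R^3$ and an intersection graph of lines in $\mathbb R^3$.

Like Davies, we use Tutte's construction [3] in its hypergraph form (see [7]). Two changes remove the Prömel–Voigt theorem.

1. **We copy words instead of geometric objects.** Our adjacency rules only test whether entries of words are equal. They therefore survive arbitrary injective relabellings of each coordinate, and not just homotheties. The Ramsey statement we need becomes the pigeonhole principle.
2. **We choose which copies to use.** Tutte's construction needs only a selected family of copies to have no short cycles. We can select this family at random and take a union bound over all colourings. No amalgamation or container argument is needed.

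The contribution is the proof. We claim no improvement on Tomon's quantitative bounds.

The random selection in Lemma 2 follows the deletion method of Erdős [4] and Erdős and Hajnal [5]. Rule (B) below is a variant of the rule defining Tomon's triangle-free box graphs [10, Section 3]. Rule (L) describes a Cartesian power of a complete multipartite graph, and induced subgraphs of large girth in Cartesian powers also appear in [10]. None of the cited results is used in the proof.

Throughout, $[n]=\{1,\dots,n\}$, and forests have infinite girth.

## 2. A sparse family of grids

A *$q$-grid* in $[M]^D$ is a product $A_1\times\dots\times A_D$ of $q$-element subsets of $[M]$. The *incidence graph* of grids $Q_1,\dots,Q_n$ is the bipartite graph joining each index $h\in[n]$ to the points of $Q_h$.

> **Lemma 2.** For all positive integers $D,q,k,g$, there are an integer $M$ and $q$-grids $Q_1,\dots,Q_n$ in $[M]^D$ such that
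>
> (i) in every $k$-colouring of $[M]^D$, some $Q_h$ is monochromatic;
>
> (ii) the incidence graph has girth at least $g$.

*Proof.* **Pigeonhole.** There is an $R$ such that every $k$-colouring of $[R]^D$ has a monochromatic $q$-grid. For $D=1$, take $R=kq$. If $R$ works in dimension $D-1$, then each slice $[R]^{D-1}\times\{z\}$ contains a monochromatic $q$-grid of dimension $D-1$. Among sufficiently many slices, some $q$ contain the same grid in the same colour. These grids together form a monochromatic $q$-grid of dimension $D$.

Let $M\ge R$ be large and put $N=M^D$. A uniformly random $q$-grid in $[M]^D$ can be generated by choosing a random $R$-grid and then a random $q$-grid inside it. So, under any fixed $k$-colouring, it is monochromatic with probability at least $c=\binom Rq^{-D}$.

Fix a positive integer $C$, independent of $M$, with $(1-c/2)^C\le 1/(8k)$. Choose $q$-grids $Q_1,\dots,Q_{CN}$ uniformly and independently.

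**Many grids are monochromatic.** Fix a $k$-colouring, and let $Y$ count the indices $h$ for which $Q_h$ is monochromatic. By Markov's inequality,
$$\Pr(Y\le N)\le 2^N\,\mathbb E\,2^{-Y}\le 2^N(1-c/2)^{CN}\le(4k)^{-N}.$$
There are $k^N$ colourings. So with probability at least $3/4$, every colouring has $Y>N$.

**There are few short cycles.** For $2\le\ell<g$, call a sequence of distinct indices $h_1,\dots,h_\ell$ *bad* if

- $Q_{h_j}$ meets $Q_{h_{j+1}}$ for $1\le j\le\ell-2$, and
- $Q_{h_\ell}$ contains at least two points of $Q_{h_1}\cup Q_{h_{\ell-1}}$.

The indices along any cycle of length less than $g$ in the incidence graph form a bad sequence.

A random grid contains a given point with probability $(q/M)^D=O(1/N)$. It contains two given distinct points with probability at most $(q/M)^{D+1}=O(1/(NM))$. Here and below, the implied constants do not depend on $M$. Each grid has $q^D=O(1)$ points. Revealing the grids in order, we see that a given sequence is bad with probability
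$$O\!\left(\frac1{N^{\ell-2}}\cdot\frac1{NM}\right).$$
There are at most $(CN)^\ell$ sequences of length $\ell$, so the expected number of bad sequences is $O(N/M)$. For large $M$, Markov's inequality shows that with probability at least $1/2$ there are at most $N$ of them.

Take an outcome in which both events occur, and delete one index from each bad sequence. This gives (ii). At most $N$ indices were deleted, so (i) holds as well. ∎

## 3. The graph

A *letter* is a pair $(a,b)$ of positive integers, and $a$ is its *slope*. A *word* of length $d$ is a sequence of $d$ letters. We also regard it as a point with $2d$ integer coordinates.

A *$d$-labelling* of a graph assigns to its vertices distinct words $x(v)$ of length $d$, and *levels* $\lambda(v)\in[d]$, such that for distinct vertices $u,v$ **each** of the following conditions is equivalent to adjacency.

> **(B)** The words $x(u)$ and $x(v)$ differ only in position $\max(\lambda(u),\lambda(v))$.
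>
> **(L)** The words $x(u)$ and $x(v)$ differ in only one position, and their letters in that position have different slopes.

Rule (B) will give the boxes, and rule (L) the lines.

> **Proposition 3.** For all positive integers $g$ and $d$, some finite graph with girth at least $g$ and chromatic number at least $d$ has a $d$-labelling.

*Proof.* Fix $g$ and use induction on $d$. For $d=1$, take a single vertex.

Suppose $G$ works for $d$, and choose $q$ so that all its words lie in $[q]^{2d}$. Apply Lemma 2 with $D=2d$ and $k=d$ to obtain $Q_1,\dots,Q_n\subseteq[M]^{2d}$. For each $h$, let $f_h:[q]^{2d}\to Q_h$ be a product of $2d$ bijections, one for each coordinate.

The new graph $G'$ consists of $n$ disjoint copies of $G$, together with one new vertex for each point $p\in[M]^{2d}$. Write $v_h$ for the vertex of the $h$-th copy corresponding to $v$. Join $v_h$ to the point $f_h(x(v))$, and add no other edges.

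**Chromatic number.** Suppose $G'$ is properly coloured with $d$ colours. By (i), all points of some $Q_h$ have the same colour. Every vertex of the $h$-th copy has a neighbour in $Q_h$. So this copy uses at most $d-1$ colours, a contradiction.

**Girth.** A cycle inside one copy has length at least $g$. For any other cycle, contract the $h$-th copy to a single vertex $h$, for every $h$. The edges outside the copies become edges of the incidence graph. They remain distinct, because each map $v\mapsto f_h(x(v))$ is injective. The cycle thus becomes a nonempty closed walk in the incidence graph with no repeated edge. Such a walk contains a cycle, so by (ii) it has at least $g$ edges.

**Labelling.** Give the points $p$ distinct positive integers $\nu(p)$. Define words of length $d+1$, and levels, as follows.

| vertex | first $d$ letters | last letter | level |
|---|---|---|---|
| $v_h$ | $f_h(x(v))$ | $(1,h)$ | $\lambda(v)$ |
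| $p$ | $p$ | $(2,\nu(p))$ | $d+1$ |

These words are distinct. There are four kinds of pairs to check.

- *Two vertices of the same copy.* Their last letters agree, and $f_h$ preserves equality and inequality in each coordinate. So (B) and (L) hold exactly when they held in $G$.
- *Vertices of different copies.* Their last letters differ but have the same slope, and both levels are at most $d$. So (B) and (L) both fail.
- *Two points.* Their words differ in the last position and in an earlier one. So (B) and (L) both fail.
- *A point $p$ and a vertex $v_h$.* Their last letters have different slopes, and the larger level is $d+1$. So (B) and (L) each hold exactly when $p=f_h(x(v))$.

In every case, both rules agree with adjacency in $G'$. ∎

## 4. The two representations

To prove Theorem 1, it remains to represent any finite graph with a $d$-labelling by boxes and by lines.

### Boxes

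Rename the letters in use as $1,\dots,K$, so that $x(v)\in[K]^d$. Put
$$t_v=\sum_{s=1}^d x(v)_s\,(2K)^{-s},\qquad r_m=\tfrac12(2K)^{1-m}.$$
For each $m\in[d]$,
$$|t_u-t_v|\le r_m\iff x(u)\text{ and }x(v)\text{ agree in all positions before }m.\tag{1}$$
Indeed, the positions from $m$ onwards contribute to $t_u-t_v$ an amount of absolute value at most $(K-1)\sum_{s\ge m}(2K)^{-s}<r_m$. This proves one direction. If the words first differ at a position $s<m$, the same estimate gives
$$|t_u-t_v|>(2K)^{-s}-r_{s+1}=r_{s+1}\ge r_m.$$

Next, assign a closed interval $I(w)$ of positive length to each word $w$ over $[K]$. The empty word gets $[0,1]$, and $I(1w),\dots,I(Kw)$ are pairwise disjoint subintervals of $I(w)$. Then $I(w)$ meets $I(w')$ exactly when one of $w,w'$ is a suffix of the other.

Let $w_v$ be the part of $x(v)$ after position $\lambda(v)$, and define the grounded square box
$$B_v=[t_v,\;t_v+r_{\lambda(v)}]\times[t_v-r_{\lambda(v)},\;t_v]\times I(w_v).$$

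Take distinct vertices $u,v$ with $t_u\le t_v$, and put $m=\max(\lambda(u),\lambda(v))$. The first factors of $B_u$ and $B_v$ meet exactly when $t_v-t_u\le r_{\lambda(u)}$. The second factors meet exactly when $t_v-t_u\le r_{\lambda(v)}$. The smaller of these two bounds is $r_m$. So by (1), both conditions hold exactly when the words agree before position $m$.

The third factors meet exactly when the words agree after position $m$. Hence $B_u$ meets $B_v$ if and only if (B) holds.

### Lines

Return to the original letters. For $x(v)=((a_1,b_1),\dots,(a_d,b_d))$, define the affine map $\gamma_v:\mathbb R\to\mathbb R^d$ by
$$\gamma_v(t)_s=a_s\,(t-s\sqrt2)+b_s\qquad(s\in[d]).$$
Distinct vertices have distinct maps. The $s$-th coordinates of $\gamma_u(t)$ and $\gamma_v(t)$ agree

- for every $t$, if the $s$-th letters are equal;
- for no $t$, if these letters differ but have the same slope;
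- for exactly one $t$, which lies in $s\sqrt2+\mathbb Q$, if their slopes differ.

The sets $s\sqrt2+\mathbb Q$ are pairwise disjoint. So for $u\ne v$, the equation $\gamma_u(t)=\gamma_v(t)$ has a solution if and only if (L) holds.

For each pair $u\ne v$, the vectors $\gamma_u(t)-\gamma_v(t)$, $t\in\mathbb R$, span a subspace of dimension at most two. Choose a linear map $\pi:\mathbb R^d\to\mathbb R^2$ that is injective on each of these finitely many subspaces. A generic map will do, since for each subspace the unsuitable maps lie in the zero set of a nonzero polynomial in the entries of $\pi$. Then
$$L_v=\{(t,\pi(\gamma_v(t))):t\in\mathbb R\}$$
are distinct lines in $\mathbb R^3$, and $L_u$ meets $L_v$ if and only if (L) holds.

Together with Proposition 3, these two representations prove Theorem 1. ∎

## 5. Remark: a shortcut for boxes alone

If one wants only boxes, and does not need square faces, then the words can be dropped. The case $D=1$ of Lemma 2, which is the Erdős–Hajnal theorem [5], is enough. Pach, Tardos and Tóth [8] use that theorem in a similar way for disjointness graphs of polygonal chains.

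Consider boxes $[t,\beta]\times[\alpha,t]\times I$ with $\alpha<t<\beta$. Call $t$ the *foot* and $[\alpha,\beta]$ the *range* of such a box. Two of them meet exactly when each foot lies in the other's range and their intervals $I$ meet.

Suppose $q$ such boxes represent a graph with girth at least $g$ and chromatic number at least $d$. Enlarging the ranges slightly, and then moving the feet by much less, makes the feet distinct without changing the graph. Take $Q_1,\dots,Q_n\subseteq[M]$ from Lemma 2 with $D=1$ and $k=d$.

For each $h$, choose an increasing bijection of $\mathbb R$ that maps the feet onto $Q_h$, and apply it to the first two coordinates of all the boxes. Translate the resulting $n$ copies vertically so that they occupy disjoint parts of one interval $J$ of heights. Finally, for each $p\in[M]$, add the box
$$[p,p+\tfrac12]\times[p-\tfrac12,p]\times J.$$
It meets exactly the boxes with foot $p$. The chromatic number and girth arguments of Proposition 3 now apply unchanged, giving girth at least $g$ and chromatic number at least $d+1$.
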